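\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Bap}{\mathcal B\mathsf{ap}_{\cA,ps}(G)}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Borel windows via Fourier series]{Model sets with Borel windows via Fourier series on the torus}
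\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strungaru proved that almost every position of a precompact Borel window in a cut and project scheme yields a Besicovitch almost periodic point set. He computed its autocorrelation, diffraction and Fourier--Bohr coefficients, and showed that it is generic for an ergodic measure with pure point spectrum. We give a short, self-contained proof of the full theorem, for an arbitrary internal group. It consists of one Cauchy--Schwarz estimate and two integrals over the torus. No ergodic theorem, no uniform distribution theorem and no structure theory of almost periodic measures is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The sharp diffraction peaks of a quasicrystal are usually explained by a lattice in a space of higher dimension. In Meyer's cut and project construction \cite{Mey}, one takes a lattice $\cL\subseteq G\times H$ and projects to $G$ those lattice points whose second coordinate lies in a window $B\subseteq H$. For regular windows, the resulting set has pure point diffraction, with intensities given by the Fourier transform of the window \cite{Hof,Sch,BM}. This remains true for compact windows if the set has maximal density \cite{BHS,KR}, which by Moody's uniform distribution theorem \cite{Moo} is the case for almost every position of the window.

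Strungaru \cite[Thm.~4.1]{Str} treated all precompact Borel windows. He showed that, along a tempered van Hove sequence, almost every position of the window gives a Besicovitch almost periodic set with the expected autocorrelation, diffraction and Fourier--Bohr coefficients, and that these sets are generic for a single ergodic measure with pure point spectrum. His proof squeezes $B$ between compact and open windows. It applies Moody's theorem and the results of \cite{BHS} to those, and passes to the limit with the theory of Besicovitch almost periodic measures \cite{LSS,LSS2}.

The closest later work is that of Keller, Richard and Strungaru \cite[Sec.~4]{KRS}. For second countable $H$, they recover and refine the theorem starting from the Mirsky measure of \cite{KR}, which is the image of the Haar measure of the torus $\TT=(G\times H)/\cL$. They draw on Lindenstrauss' ergodic theorem \cite{Lin}, a refinement of Moody's theorem, the results of \cite{BL,Len} linking diffraction to dynamical spectrum and to eigenfunctions, and the characterisation of Besicovitch almost periodic measures in \cite{LSS}.

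In this paper we prove the theorem without any of these tools. Let $\Lambda_z$ be the point set with parameter $z\in\TT$. For $\varphi\in\Cc(G)$, the function $\delta_{\Lambda_z}*\varphi$ is the restriction of a bounded Borel function $F_\varphi$ on $\TT$ to the orbit of $z$. A Cauchy--Schwarz estimate shows that the $L^2$-approximation of $F_\varphi$ by trigonometric polynomials survives restriction to almost every orbit. This gives almost periodicity, genericity and the existence of all Fourier--Bohr coefficients in one step. The formulas then come from two integrals: the Fourier coefficients of $F_\varphi$ give the Fourier--Bohr coefficients, and its norm gives the autocorrelation. The diffraction formula is Parseval's identity for $F_\varphi$. The window is never approximated, and no countability assumption on $H$ or $\cL$ is made. Beyond the standard facts needed to state the theorem, we use only the theorems of Fubini, Lusin and Stone--Weierstra{\ss}, Weil's integration formula, and the completeness of the characters of a compact group.

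The individual ideas have earlier sources, and our contribution is the short route through them. We use the Mirsky measure as in \cite{KR,KRS}. Periodisation over $\cL$ appears in \cite{Moo,KRS}, and is used to compute diffraction in \cite{BHP}; see also \cite{Gou} for Euclidean cut and project processes with Borel windows. Lemma~\ref{lem:vh} is the usual boundary estimate behind Dworkin's argument \cite{Dw}. The maximal inequality in $L^2$ for tempered sequences is due to Shulman (see \cite{Tem,Lin}). We prove the version we need by the $TT^*$ method of Kolmogorov, Seliverstov and Plessner, in the way Stein applied it to averages (see \cite{LMS}). That typical orbits in systems with pure point spectrum are Besicovitch almost periodic is known from \cite[Thm.~3.22]{BeLo} and \cite{LSS2}; Proposition~\ref{prop:good} is a direct proof for the torus.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:orbits} deals with averages along orbits in $\TT$, and Section~\ref{sec:main} contains the statement and proof of the theorem.

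\section{Preliminaries}\label{sec:prel}

Throughout, $G$ is a second countable locally compact Abelian group, and $|A|$ is the Haar measure of $A\subseteq G$. For $\varphi\in\Cc(G)$ and $\chi\in\widehat G$ we write
\[
T_x\varphi(y)=\varphi(y-x),\qquad \tilde\varphi(y)=\overline{\varphi(-y)},\qquad
\widehat\varphi(\chi)=\int_G\overline{\chi(y)}\varphi(y)\dd y,\qquad \check\varphi(\chi)=\widehat\varphi(\overline\chi).
\]
For a uniformly discrete set $\Gamma\subseteq G$ we put $\delta_\Gamma=\sum_{y\in\Gamma}\delta_y$. Then $\delta_\Gamma*\varphi(x)=\sum_{y\in\Gamma}\varphi(x-y)$ is a bounded continuous function.

\subsection{Averaging sequences}

A sequence $\cA=(A_k)$ of compact sets of positive measure is a \textbf{van Hove sequence} if $|\partial^KA_k|=o(|A_k|)$ for every compact $K\subseteq G$, where
\[
\partial^KA=\overline{(A+K)\setminus A}\ \cup\ \bigl((\overline{G\setminus A}-K)\cap A\bigr).
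\]
It is \textbf{tempered} if there is a constant $C$ such that
\begin{equation}\label{eq:temp}
|D_k|\le C|A_k|\quad\text{for all }k,\qquad\text{where }D_k:=\bigcup_{j<k}(A_k-A_j).
\end{equation}
In \cite{Str} the union includes $j=k$, which is a stronger requirement. We fix a tempered van Hove sequence $\cA$, and note that $-\cA=(-A_k)$ is another one.

For $\chi\in\widehat G$ and $y\in G$ we have $|(\chi(y)-1)\int_{A_k}\chi|\le|(y+A_k)\triangle A_k|=o(|A_k|)$. Hence
\begin{equation}\label{eq:char}
\lim_k\frac1{|A_k|}\int_{A_k}\chi(x)\dd x=0\qquad\text{for all }\chi\ne1 .
\end{equation}

\subsection{Almost periodicity and diffraction}

A bounded Borel function $u$ on $G$ is \textbf{Besicovitch almost periodic} if for each $\eps>0$ there is a trigonometric polynomial $P$ with $\limsup_k|A_k|^{-1}\int_{A_k}|u-P|<\eps$. We write $\Gamma\in\Bap$ if $\delta_\Gamma*\varphi$ has this property for all $\varphi\in\Cc(G)$.

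The \textbf{Fourier--Bohr coefficients} of $u$ and of $\Gamma$ are
\[
a_\chi(u)=\lim_k\frac1{|A_k|}\int_{A_k}\overline{\chi(x)}u(x)\dd x,\qquad
a_\chi(\Gamma)=\lim_k\frac1{|A_k|}\sum_{y\in\Gamma\cap A_k}\overline{\chi(y)},
\]
when the limits exist. By \eqref{eq:char}, $a_\chi(P)$ is the coefficient of $\chi$ in $P$. If $u$ is Besicovitch almost periodic then $a_\chi(u)$ exists, because for each $\eps>0$ its averages are eventually within $\eps$ of a convergent sequence.

The \textbf{autocorrelation} of $\Gamma$ is the vague limit $\gamma$, if it exists, of
\[
\gamma_k=\frac1{|A_k|}\sum_{y,y'\in\Gamma\cap A_k}\delta_{y'-y}.
\]
Its \textbf{diffraction} is the unique positive measure $\widehat\gamma$ on $\widehat G$ with $\widehat\gamma(|\check\varphi|^2)=\gamma(\varphi*\tilde\varphi)$ for all $\varphi\in\Cc(G)$; see \cite{BF}.

\begin{lemma}\label{lem:vh}
Let $\Gamma$ be uniformly discrete, $\varphi,\psi\in\Cc(G)$ and $\chi\in\widehat G$.
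\begin{itemize}
\item[(a)] If $\widehat\varphi(\chi)\neq0$, then $a_\chi(\delta_\Gamma*\varphi)=\widehat\varphi(\chi)\,a_\chi(\Gamma)$, and each side exists if the other does.
\item[(b)] If $a_\chi(\Gamma)$ exists, then $a_\chi(-x+\Gamma)=\chi(x)a_\chi(\Gamma)$ for all $x\in G$.
\item[(c)] $\gamma_k(\varphi*\tilde\psi)-|A_k|^{-1}\int_{A_k}(\delta_\Gamma*\varphi)\,\overline{(\delta_\Gamma*\psi)}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_k=\delta_{\Gamma\cap A_k}$ and $K=\supp(\varphi)\cup-\supp(\varphi)$. The functions $\mu_k*\varphi$ and $1_{A_k}\cdot(\delta_\Gamma*\varphi)$ are bounded uniformly in $k$, and agree outside $\partial^KA_k$. The same holds for $\psi$, with its own $K$. Thus (a) and (c) follow from the van Hove property and the identities
\[
\int_G\overline\chi\,(\mu_k*\varphi)=\widehat\varphi(\chi)\sum_{y\in\Gamma\cap A_k}\overline{\chi(y)},\qquad
\int_G(\mu_k*\varphi)\,\overline{(\mu_k*\psi)}=|A_k|\,\gamma_k(\varphi*\tilde\psi).
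\]
Part (b) follows from (a), as $\delta_{-x+\Gamma}*\varphi=\delta_\Gamma*T_{-x}\varphi$ and $\widehat{T_{-x}\varphi}(\chi)=\chi(x)\widehat\varphi(\chi)$.
\end{proof}

\subsection{Cut and project schemes}

A \textbf{cut and project scheme} $(G,H,\cL)$ consists of $G$, a locally compact Abelian group $H$ with Haar measure $\theta_H$, and a discrete cocompact subgroup $\cL\subseteq G\times H$ which projects injectively to $G$ and densely to $H$. We write $\cL=\{(x,x^\star):x\in L\}$ and $\oplam(W)=\{x\in L:x^\star\in W\}$ for $W\subseteq H$.

The \textbf{torus} $\TT=(G\times H)/\cL$ is a compact group. We denote its Haar probability measure by $\theta_\TT$, and the inner product of $L^2(\TT)$ by $\langle F,F'\rangle=\int F\overline{F'}\dd\theta_\TT$. For $z=(s,t)+\cL\in\TT$ and $x\in G$ we put $z+x:=(s+x,t)+\cL$.

Let $\cL^0\subseteq\widehat G\times\widehat H$ be the annihilator of $\cL$. Since $\cL$ projects densely to $H$, an element of $\cL^0$ is determined by its first coordinate, so we may write $\cL^0=\{(\chi,\chi^\star):\chi\in L^0\}$ with a subgroup $L^0\subseteq\widehat G$. The characters of $\TT$ are therefore the functions
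\[
e_\chi((s,t)+\cL)=\chi(s)\chi^\star(t),\qquad\chi\in L^0 .
\]
They form an orthonormal basis of $L^2(\TT)$, and satisfy $e_\chi(z+x)=\chi(x)e_\chi(z)$.

We use \textbf{Weil's formula} \cite[Thm.~3.4.6]{RS} in the following form. If $u$ is a bounded Borel function on $G\times H$ which vanishes outside a compact set, then its periodisation $u^{\cL}((s,t)+\cL)=\sum_{x\in L}u(s-x,t-x^\star)$ is a bounded Borel function on $\TT$ (locally the sum is finite), and
\begin{equation}\label{eq:weil}
\int_\TT u^{\cL}\dd\theta_\TT=\dens(\cL)\int_{G\times H}u .
\end{equation}

\subsection{The extended hull}

Fix a precompact Borel set $B\subseteq H$. For $z=(s,t)+\cL$ the set
\[
\Lambda_z:=-s+\oplam(t+B)
\]
depends only on $z$, and $\Lambda_{z+x}=-x+\Lambda_z$. All differences of points of $\Lambda_z$ lie in
\[
\Delta:=\oplam(B-B),
\]
which meets each compact set in finitely many points. So the sets $\Lambda_z$ are uniformly discrete with a common neighbourhood. The \textbf{extended hull} $\XX=\mathcal M^G_B$ is the closure of $\{\Lambda_z:z\in\TT\}$ in the vague topology of Dirac combs. It is a compact metrisable space of uniformly discrete sets, on which $G$ acts continuously by translation \cite{BL}.

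The functions $f_\varphi(\Gamma)=\delta_\Gamma*\varphi(0)$, $\varphi\in\Cc(G)$, are continuous and separate the points of $\XX$, and $\overline{f_\varphi}=f_{\overline\varphi}$. By Stone--Weierstra{\ss}, polynomials in the $f_\varphi$ are dense in $C(\XX)$.

Let $\m$ be an invariant Borel probability measure on $\XX$, identified with its completion. A set $\Gamma\in\XX$ is \textbf{generic} for $\m$ if $|A_k|^{-1}\int_{A_k}f(x+\Gamma)\dd x\to\m(f)$ for all $f\in C(\XX)$. A nonzero $f\in L^2(\XX,\m)$ is an \textbf{eigenfunction} for $\chi\in\widehat G$ if $f(-x+\,\cdot\,)=\chi(x)f$ for all $x\in G$. The system has \textbf{pure point spectrum} if $L^2(\XX,\m)$ has an orthonormal basis of eigenfunctions. Its \textbf{autocorrelation} \cite{BL} is the measure $\gamma_\m$ determined by $\gamma_\m*\varphi*\tilde\psi(0)=\m(f_\varphi\overline{f_\psi})$ for all $\varphi,\psi\in\Cc(G)$.

\section{Averages along orbits in the torus}\label{sec:orbits}

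For a bounded Borel function $F$ on $\TT$ put
\[
M_kF(z)=\frac1{|A_k|}\int_{A_k}F(z+x)\dd x,\qquad
M_k^*F(z)=\frac1{|A_k|}\int_{A_k}F(z-x)\dd x .
\]
As $G$ is second countable, every open subset of $G\times\TT$ is a countable union of open rectangles, so the integrands are measurable for the product $\sigma$-algebra. By Fubini's theorem, $M_kF$ and $M_k^*F$ are Borel, $M_k^*$ preserves integrals, and $M_k^*$ is the adjoint of $M_k$.

The next lemma is the only place where temperedness is used.

\begin{lemma}\label{lem:max}
For every bounded Borel function $F\ge0$ on $\TT$,
\[
\int_\TT\sup_kM_kF\dd\theta_\TT\le\sqrt{2C+1}\,\|F\|_2 .
\]
\end{lemma}

\begin{proof}
By monotone convergence it suffices to treat $\max_{k\le N}M_kF$. Partition $\TT$ into Borel sets $E_1,\dots,E_N$ such that the maximum equals $M_kF$ on $E_k$, and put $h_k=M_k^*1_{E_k}$ and $h=\sum_kh_k$. Then
\[
\int_\TT\max_{k\le N}M_kF\dd\theta_\TT=\sum_k\langle M_kF,1_{E_k}\rangle=\langle F,h\rangle\le\|F\|_2\|h\|_2 .
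\]
If $j<k$ and $y\in A_j$, then $A_k-y\subseteq D_k$. Therefore
\[
M_kh_j(z)=\frac1{|A_j||A_k|}\int_{A_j}\int_{A_k}1_{E_j}(z+x-y)\dd x\dd y\le\frac1{|A_k|}\int_{D_k}1_{E_j}(z+x)\dd x .
\]
The $E_j$ are disjoint, so summing over $j<k$ and using \eqref{eq:temp} gives $\sum_{j<k}M_kh_j\le C$. Also $0\le h_k\le1$, so $\|h_k\|_2^2\le\int h_k=\theta_\TT(E_k)$. Hence
\[
\|h\|_2^2=\sum_k\|h_k\|_2^2+2\sum_k\Bigl\langle1_{E_k},\sum_{j<k}M_kh_j\Bigr\rangle\le(1+2C)\sum_k\theta_\TT(E_k)=1+2C.\qedhere
\]
\end{proof}

\begin{definition}\label{def:good}
Let $F$ be a bounded Borel function on $\TT$. A point $z\in\TT$ is \textbf{good for $F$} (along $\cA$) if for each $\eps>0$ there is a trigonometric polynomial $p$ on $\TT$ with
\[
\|F-p\|_2<\eps\qquad\text{and}\qquad\sup_kM_k|F-p|(z)<\eps .
\]
\end{definition}

Clearly, the set of functions for which a given point is good is closed under uniform limits.

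\begin{proposition}\label{prop:good}
Let $F$ be a bounded Borel function on $\TT$.
\begin{itemize}
\item[(a)] The points which are good for $F$ include a Borel set of full measure.
\item[(b)] If $z$ is good for $F$, then $F_z(x):=F(z+x)$ is Besicovitch almost periodic on $G$, and
\[
a_\chi(F_z)=\begin{cases}\langle F,e_\chi\rangle\,e_\chi(z)&\text{if }\chi\in L^0,\\ 0&\text{otherwise.}\end{cases}
\]
In particular, taking $\chi=1$, we have $M_kF(z)\to\int_\TT F\dd\theta_\TT$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(a)} Choose trigonometric polynomials $p_n$ with $\|F-p_n\|_2\le2^{-n}$. By Lemma~\ref{lem:max}, the Borel function $\sum_n\sup_kM_k|F-p_n|$ has finite integral. Every point at which it is finite is good.

\textbf{(b)} Let $p$ be as in Definition~\ref{def:good}. Then $p_z=\sum_{\chi\in L^0}\langle p,e_\chi\rangle e_\chi(z)\,\chi$ is a trigonometric polynomial on $G$, and $|A_k|^{-1}\int_{A_k}|F_z-p_z|<\eps$ for all $k$. This proves almost periodicity. The formula holds for $p$ by \eqref{eq:char}. Replacing $p$ by $F$ changes its right hand side, and each of the averages defining its left hand side, by less than $\eps$. Now let $\eps\to0$.
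\end{proof}

\section{Model sets with Borel windows}\label{sec:main}

Define $\Phi:\TT\to\XX$ by $\Phi(z)=\Lambda_z$, and put $F_\varphi=f_\varphi\circ\Phi$. Since $\Lambda_{z+x}=-x+\Lambda_z$,
\begin{equation}\label{eq:orbit}
\delta_{\Lambda_z}*\varphi(x)=F_\varphi(z+x).
\end{equation}
We also introduce
\begin{equation}\label{eq:gamma}
\gamma:=\dens(\cL)\sum_{x\in L}\theta_H\bigl(B\cap(x^\star+B)\bigr)\,\delta_x,
\qquad
c_\chi:=\dens(\cL)\int_B\chi^\star(r)\dd r\quad(\chi\in L^0).
\end{equation}
The measure $\gamma$ is carried by $\Delta$ and is invariant under $x\mapsto-x$.

\begin{lemma}\label{lem:two}
For all $\varphi,\psi\in\Cc(G)$ and $\chi\in L^0$, the function $F_\varphi$ is bounded and Borel, and
\[
\langle F_\varphi,e_\chi\rangle=\widehat\varphi(\chi)\,c_\chi,\qquad
\langle F_\varphi,F_\psi\rangle=\gamma(\varphi*\tilde\psi).
\]
\end{lemma}

\begin{proof}
By the definition of $\Lambda_z$,
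\[
F_\varphi((s,t)+\cL)=\sum_{x\in L}\varphi(s-x)1_B(x^\star-t).
\]
So $F_\varphi$ is the periodisation of $\varphi(s)1_B(-t)$, and is bounded and Borel. For any bounded Borel function $F$ on $\TT$, Weil's formula \eqref{eq:weil} gives
\[
\langle F_\varphi,F\rangle=\dens(\cL)\int_{G\times H}\varphi(s)1_B(-t)\,\overline{F((s,t)+\cL)}\dd(s,t).
\]
With $F=e_\chi$ this is the first identity. With $F=F_\psi$ we obtain
\[
\langle F_\varphi,F_\psi\rangle=\dens(\cL)\sum_{x\in L}\int_G\varphi(s)\overline{\psi(s-x)}\dd s\int_H1_B(-t)1_B(x^\star-t)\dd t,
\]
where only the finitely many $x\in\Delta\cap(\supp(\varphi)-\supp(\psi))$ contribute. The two integrals are $\varphi*\tilde\psi(x)$ and $\theta_H(B\cap(x^\star+B))$.
\end{proof}

We can now prove the theorem. The parts are labelled as in \cite[Thm.~4.1]{Str}.

\begin{theorem}\label{thm:main}
Let $(G,H,\cL)$ be a cut and project scheme, $B\subseteq H$ a precompact Borel set and $\cA$ a tempered van Hove sequence. Let $\gamma$ and $c_\chi$ be given by \eqref{eq:gamma}. There are a Borel set $\cT\subseteq\TT$ of full measure and an invariant probability measure $\m$ on the extended hull $\XX$ such that the following hold, for all $z=(s,t)+\cL\in\cT$.
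\begin{itemize}
\item[(a)] $\Lambda_z=-s+\oplam(t+B)$ belongs to $\Bap$.
\item[(b)] $\lim_k|A_k|^{-1}\card(\Lambda_z\cap A_k)=\dens(\cL)\,\theta_H(B)$.
\item[(c)] The autocorrelation of $\Lambda_z$ exists and equals $\gamma$.
\item[(d)] The diffraction is
\[
\widehat\gamma=\sum_{\chi\in L^0}|c_\chi|^2\delta_\chi=\dens(\cL)^2\sum_{(\chi,\chi^\star)\in\cL^0}\Bigl|\int_B\chi^\star(r)\dd r\Bigr|^2\delta_\chi .
\]
\item[(e)] All Fourier--Bohr coefficients of $\Lambda_z$ exist, and
\[
a_\chi(\Lambda_z)=\chi(s)\,a_\chi(\oplam(t+B))=
\begin{cases}\chi(s)\chi^\star(t)\,c_\chi&\text{if }\chi\in L^0,\\0&\text{otherwise.}\end{cases}
\]
\item[(f)] $\widehat\gamma(\{\chi\})=|a_\chi(\Lambda_z)|^2$ for all $\chi\in\widehat G$.
\item[(g)] $\m$ is ergodic, and $\Lambda_z$ is generic for $\m$.
\item[(h)] $(\XX,G,\m)$ has pure point spectrum, and its eigenvalues form the group generated by $S:=\{\chi:\widehat\gamma(\{\chi\})\ne0\}$.
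\item[(i)] $\gamma$ is the autocorrelation of $(\XX,G,\m)$.
\item[(j)] $\m(\XX\cap\Bap)=1$.
\item[(k)] For each $\chi\in S$, the map $\Gamma\mapsto a_\chi(\Gamma)$ on $\XX\cap\Bap$ is a measurable eigenfunction for $\chi$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:two} and the density of polynomials in the $f_\varphi$, the function $f\circ\Phi$ is Borel for every $f\in C(\XX)$. As $\XX$ is metrisable, $\Phi$ is Borel. Define
\[
\m:=\theta_\TT\circ\Phi^{-1}.
\]
This measure is invariant, because $\Phi(z+x)=-x+\Phi(z)$.

Apply Proposition~\ref{prop:good}(a), along both $\cA$ and $-\cA$, to $f\circ\Phi$ for each $f$ in a countable dense subset of $C(\XX)$. Let $\cT$ be the intersection of the resulting Borel sets of full measure. Passing to uniform limits, we see that each $z\in\cT$ is good for $f\circ\Phi$ for \emph{all} $f\in C(\XX)$, along both sequences. Fix $z=(s,t)+\cL\in\cT$.

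\medskip
\textbf{(a)} This is Proposition~\ref{prop:good}(b) for $F_\varphi$, in view of \eqref{eq:orbit}.

\medskip
\textbf{(e), (b)} Given $\chi\in\widehat G$, choose $\varphi$ with $\widehat\varphi(\chi)=1$. By Lemma~\ref{lem:vh}(a) and \eqref{eq:orbit}, we have $a_\chi(\Lambda_z)=a_\chi((F_\varphi)_z)$. By Proposition~\ref{prop:good}(b) and Lemma~\ref{lem:two}, this equals $c_\chi e_\chi(z)$ if $\chi\in L^0$, and $0$ otherwise. The first equality in (e) is Lemma~\ref{lem:vh}(b). Part (b) is the case $\chi=1$.

\medskip
\textbf{(c)} Let $\gamma_k$ be the finite autocorrelations of $\Lambda_z$. The point $z$ is good for $F_\varphi\overline{F_\psi}=(f_\varphi\overline{f_\psi})\circ\Phi$. So Lemma~\ref{lem:vh}(c), Proposition~\ref{prop:good}(b) and Lemma~\ref{lem:two} give
\[
\lim_k\gamma_k(\varphi*\tilde\psi)=\lim_kM_k(F_\varphi\overline{F_\psi})(z)=\langle F_\varphi,F_\psi\rangle=\gamma(\varphi*\tilde\psi).
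\]
All $\gamma_k$ and $\gamma$ are carried by $\Delta$. Given $x\in\Delta$, take $\psi\neq0$ such that $x+\supp(\psi)-\supp(\psi)$ contains no other point of $\Delta$, and take $\varphi=T_x\psi$. The display becomes $\|\psi\|_2^2\,\gamma_k(\{x\})\to\|\psi\|_2^2\,\gamma(\{x\})$. Since compact sets contain only finitely many points of $\Delta$, it follows that $\gamma_k\to\gamma$ vaguely.

\medskip
\textbf{(d), (f)} By Lemma~\ref{lem:two}, Parseval's identity and the symmetry $|c_{\overline\chi}|=|c_\chi|$,
\[
\gamma(\varphi*\tilde\varphi)=\|F_\varphi\|_2^2=\sum_{\chi\in L^0}|c_\chi|^2|\widehat\varphi(\chi)|^2=\sum_{\chi\in L^0}|c_\chi|^2|\check\varphi(\chi)|^2 .
\]
Each point of $\widehat G$ has a neighbourhood on which some $|\check\varphi|$ is at least $1$. So $\sum|c_\chi|^2\delta_\chi$ is locally finite, and the display identifies it as $\widehat\gamma$. Comparing with (e) gives (f). Note that $S=\{\chi\in L^0:c_\chi\neq0\}$.

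\medskip
\textbf{(i)} By Lemma~\ref{lem:two} and the symmetry of $\gamma$,
\[
\m(f_\varphi\overline{f_\psi})=\langle F_\varphi,F_\psi\rangle=\gamma(\varphi*\tilde\psi)=\gamma*\varphi*\tilde\psi(0).
\]

\medskip
\textbf{(j)} By Lusin's theorem and the regularity of $\theta_\TT$, there are compact sets $K_n\subseteq\cT$ with $\theta_\TT(K_n)\to1$ such that each $\Phi|_{K_n}$ is continuous. The sets $\Phi(K_n)$ are compact, lie in $\Bap$ by (a), and satisfy $\m(\Phi(K_n))\ge\theta_\TT(K_n)$. Thus $\XX\cap\Bap$ contains a Borel set of measure one.

\medskip
\textbf{(k)} Choose $\varphi$ with $\widehat\varphi(\chi)=1$. By Lemma~\ref{lem:vh}(a), $a_\chi(\Gamma)$ is the limit of the functions
\[
\Gamma\mapsto\frac1{|A_k|}\int_{A_k}\overline{\chi(x)}f_\varphi(-x+\Gamma)\dd x,
\]
which are continuous and uniformly bounded on $\XX$. So $a_\chi$ is a bounded Borel function on the Borel set where the limit exists, and this set contains $\XX\cap\Bap$. We extend it by zero. By Lemma~\ref{lem:vh}(b), $a_\chi(-x+\Gamma)=\chi(x)a_\chi(\Gamma)$. By (e),
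\begin{equation}\label{eq:eig}
a_\chi\circ\Phi=c_\chi e_\chi\quad\text{on }\cT,
\end{equation}
so $a_\chi$ is nonzero in $L^2(\XX,\m)$ for $\chi\in S$.

\medskip
\textbf{(h)} Let $\Sigma$ be the group generated by $S$, and let $\cH\subseteq L^2(\TT)$ be the closed span of $\{e_\chi:\chi\in\Sigma\}$. The map $Uf=f\circ\Phi$ is an isometry from $L^2(\XX,\m)$ into $L^2(\TT)$, which respects products and complex conjugation. We claim that its range is $\cH$.

By \eqref{eq:eig}, $e_\chi=U(a_\chi/c_\chi)$ for $\chi\in S$. Taking products and conjugates, we find every $e_\chi$ with $\chi\in\Sigma$ in the range. The range is closed, so it contains $\cH$.

Conversely, $F_\varphi\in\cH$ by Lemma~\ref{lem:two}. Since $\Sigma$ is a group, also $F_\varphi e_\chi\in\cH$ for all $\chi\in\Sigma$. Since $F_\varphi$ is bounded, this gives $F_\varphi\cH\subseteq\cH$. As $1\in\cH$, it follows that $U$ maps all polynomials in the $f_\varphi$ into $\cH$. These are dense in $L^2(\XX,\m)$, which proves the claim.

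Thus $\{U^{-1}e_\chi:\chi\in\Sigma\}$ is an orthonormal basis of $L^2(\XX,\m)$. Because $\Phi(z+x)=-x+\Phi(z)$, the function $U^{-1}e_\chi$ is an eigenfunction for $\chi$. Eigenfunctions for different characters are orthogonal, so the set of eigenvalues is exactly $\Sigma$, and each eigenvalue is simple.

\medskip
\textbf{(g)} The eigenvalue $1$ is simple, so $\m$ is ergodic. For $f\in C(\XX)$, Proposition~\ref{prop:good}(b) along $-\cA$ gives
\[
\frac1{|A_k|}\int_{A_k}f(x+\Lambda_z)\dd x=\frac1{|A_k|}\int_{-A_k}(f\circ\Phi)(z+x)\dd x\ \longrightarrow\ \int_\TT f\circ\Phi\dd\theta_\TT=\m(f).\qedhere
\]
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] The last step works equally along $\cA$. So (g) also holds if genericity is defined with $f(-x+\Gamma)$ in place of $f(x+\Gamma)$.
\item[(b)] Temperedness is not repeated in the statement of \cite[Thm.~4.1]{Str}. It is assumed in the introduction of that paper, and enters the proof there through Moody's theorem. It cannot simply be dropped. For $G=\mathbb Z$, $H=\mathbb R/\mathbb Z$ and $\cL=\{(n,n\alpha):n\in\mathbb Z\}$ with $\alpha$ irrational, Theorem~\ref{thm:main}(b) is the pointwise ergodic theorem for $1_B$ along $\cA$. By \cite{AJ}, this fails for a suitable Borel set $B$ when $A_k=[k,k+\sqrt k\,]\cap\mathbb Z$.
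\end{itemize}
\end{remark}

\end{document}
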